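\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PDP}{P_{\mathsf{DP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the number of DP-colorings of joins with cliques}
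\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joining a graph with a large clique makes its DP-chromatic number equal to its chromatic number. We determine when it also makes ordinary coloring the instance of DP-coloring with the fewest solutions. Let $G$ have $n$ vertices, let $r \geq \chi(G)$, and let $R$ be the maximum of $P(G,r)/P(G/e,r)$ over the edges $e$ of $G$, where $P$ is the chromatic polynomial. Our main result is that the DP color function and the chromatic polynomial of $G \vee K_t$ agree at $t+r$ exactly from a threshold $t = \max\{R-r,0\} + O(n^2)$ onward. This proves a conjecture of Bernshteyn, Kaul, Mudrock, and Sharma on critical graphs. The largest finite threshold among $n$-vertex graphs is $n^{(1+o(1))n}$, although the ratio of the two functions is always at least $1 - 50n^2/t$. We also show that robustly critical graphs can have exponentially fewer list-colorings than ordinary colorings, and that strongly critical graphs need not be robustly critical.
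\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work with finite simple graphs; in particular, parallel edges are suppressed when we form the contraction $G/e$. A recurring theme in graph coloring is to ask when a generalized coloring problem is no harder than the ordinary one. The model result concerns list-coloring, due to Vizing \cite{Viz} and Erd\H{o}s, Rubin, and Taylor \cite{ERT}, in which each vertex $v$ must take its color from a prescribed list $L(v)$. Write $G \vee K_t$ for the \textbf{join} of $G$ and a clique, that is, $G$ together with $t$ new universal vertices. Ohba \cite{Ohba} proved that the list-chromatic and chromatic numbers of $G \vee K_t$ coincide when $t$ is large, and by the theorem of Noel, Reed, and Wu \cite{NRW}, it is enough that $t \geq |V(G)| - 2\chi(G) - 1$.

Our subject is the same phenomenon for DP-coloring (or correspondence coloring), a generalization of list-coloring due to Dvo\v{r}\'ak and Postle \cite{DP}.

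\begin{defn}[Covers and their colorings]
A \textbf{cover} $\HH = (L,H)$ of a graph $G$ consists of a graph $H$, whose vertices are called \textbf{colors}, and a partition of $V(H)$ into independent sets $L(v)$, $v \in V(G)$. The edges of $H$ between $L(x)$ and $L(y)$ must form a matching, which is empty unless $xy \in E(G)$. A \textbf{proper $\HH$-coloring} is a choice of one color from each list such that no two chosen colors are adjacent in $H$. We denote the number of proper $\HH$-colorings by $Z(\HH)$ and call $\HH$ \textbf{bad} if $Z(\HH) = 0$.

The cover is \textbf{$q$-fold} if all lists have size $q$. A $q$-fold cover is \textbf{full} if the matching of every edge of $G$ is perfect. It is \textbf{canonical} if each list can be labeled bijectively by $[q] \defeq \{1, \ldots, q\}$ so that the matching of every edge of $G$ consists of all pairs of colors with equal labels. The \textbf{DP-chromatic number} $\chi_{\mathsf{DP}}(G)$ is the least $q$ such that $G$ has no bad $q$-fold cover.
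\end{defn}

Bernshteyn, Kostochka, and Zhu found that Ohba's theorem survives in this setting, with a quadratic bound in place of a linear one. (The constant in the upper bound was later improved by Zhang and Dong \cite{ZD21}.)

\begin{thm}[Bernshteyn--Kostochka--Zhu \cite{BKZ}]\label{thm:BKZ}
If $G$ has $m$ edges and $t \geq 3m$, then $\chi_{\mathsf{DP}}(G \vee K_t) = \chi(G \vee K_t)$. For every even $n$, there is an $n$-vertex graph for which this equality requires $t \geq n^2/4 - n$.
\end{thm}

For critical graphs more can be said. Recall that $G$ is \textbf{$k$-critical} if $\chi(G) = k$ while all proper subgraphs of $G$ are $(k-1)$-colorable. Following Stiebitz, Tuza, and Voigt \cite{STV}, a $k$-critical graph is \textbf{strongly $k$-critical} if it can be colored from any lists of size $k-1$ that are not all equal. Bernshteyn, Kaul, Mudrock, and Sharma \cite{BKMS} call a $k$-critical graph \textbf{robustly $k$-critical} if all its bad $(k-1)$-fold covers are canonical; this implies strong $k$-criticality. They proved that if $G$ is a critical graph with $m$ edges, then $G \vee K_t$ is robustly critical for $t \geq 100m^3$ \cite[Theorem 1.10]{BKMS}.

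These results are about the existence of a coloring. A more demanding way to say that ordinary coloring is the hardest instance is that it has the fewest solutions. Let $P(G,q)$ be the chromatic polynomial of $G$, so $Z(\HH) = P(G,q)$ for a canonical $q$-fold cover $\HH$. The \textbf{list color function} $P_\ell(G,q)$ is the least number of proper colorings of $G$ from lists of size $q$, and the \textbf{DP color function} $\PDP(G,q)$, introduced by Kaul and Mudrock \cite{KMdp}, is the minimum of $Z(\HH)$ over all $q$-fold covers. We always have
\[
\PDP(G,q) \,\leq\, P_\ell(G,q) \,\leq\, P(G,q).
\]
The second inequality is an equality for large $q$ \cite{Donner,WQY}, in fact as soon as $q$ exceeds a constant multiple of the maximum degree \cite{ZD26}. On the other hand, $\PDP(G,q) < P(G,q)$ for all large $q$ whenever $G$ has even girth \cite{KMdp}.

Joins are better behaved. Mudrock and Thomason \cite{MT} showed that $\PDP(G \vee K_1, q) = P(G \vee K_1, q)$ when $q$ is large in terms of $G$. Becker et al.\ \cite{Becker} proved that
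\begin{equation}\label{eq:mono}
\PDP(J,q) = P(J,q) \quad \Longrightarrow \quad \PDP(J \vee K_1,q+1) = P(J \vee K_1,q+1).
\end{equation}
They asked from which value of $q$ onward the two functions agree for $G \vee K_t$ \cite[Question 5]{Becker}, and answered this when $G$ is a cycle. For general $G$, these results leave out the values of $q$ close to the chromatic number, where it is already nontrivial that any coloring exists. The following conjecture concerns that range.

\begin{conj}[{\cite[Conjecture 1.13]{BKMS}}]\label{conj:main}
If $G$ is $k$-critical, then $\PDP(G \vee K_t, k+t) = P(G \vee K_t, k+t)$ for all sufficiently large $t$.
\end{conj}

We study this problem for all graphs and all numbers of colors. Our first result says that a clique of quadratic size yields not just one coloring, as in Theorem~\ref{thm:BKZ}, but nearly the full count.

\begin{thm}[Joins have nearly as many DP-colorings as ordinary colorings]\label{thm:approx}
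If $G$ has $n$ vertices, then for all $t$, $q \geq 1$,
\[
\PDP(G \vee K_t, q) \,\geq\, \left(1 - \frac{50n^2}{t}\right) P(G \vee K_t, q).
\]
\end{thm}

By the second part of Theorem~\ref{thm:BKZ}, the term $50n^2$ is optimal up to a constant factor. Whether the error vanishes altogether turns out to be governed by a single parameter.

\begin{defn}[Rigidity and the contraction ratio]
A graph $J$ is \textbf{$q$-rigid} if $Z(\HH) > P(J,q)$ for every non-canonical $q$-fold cover $\HH$ of $J$. The \textbf{contraction ratio} of a graph $G$ at $r$ is
\[
R(G,r) \,\defeq\, \max_{e \in E(G)} \frac{P(G,r)}{P(G/e,r)}.
\]
We set $R(G,r) \defeq \infty$ if some denominator is zero, and $R(G,r) \defeq 0$ if $G$ has no edges.
\end{defn}

If $J$ is $q$-rigid, then $\PDP(J,q) = P(J,q)$. Also, a $k$-critical graph is robustly $k$-critical precisely when it is $(k-1)$-rigid. Here is our main result.

\begin{thm}[The contraction ratio determines the threshold]\label{thm:main}
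Let $G$ be an $n$-vertex graph, let $r$, $t \geq 1$, and set $q \defeq t + r$. Suppose that either $r \geq \chi(G)$ or $G$ is $(r+1)$-critical.
\begin{enumerate}
\item\label{item:below} If $q < R(G,r) + 1$, then $\PDP(G \vee K_t, q) < P(G \vee K_t, q)$.
\item\label{item:above} If $q \geq R(G,r) + 300n^2$ and $t \geq 300n^2$, then $G \vee K_t$ is $q$-rigid.
\end{enumerate}
\end{thm}

Part \ref{item:below} follows from a criterion of Kaul and Mudrock \cite{KMdp}, which comes from altering the canonical cover on a single edge. The substance of the theorem is part \ref{item:above}: apart from a window of length $O(n^2)$, these single-edge alterations are the only obstruction. In view of \eqref{eq:mono}, for fixed $G$ and $r \geq \chi(G)$, the equality $\PDP(G \vee K_t, t+r) = P(G \vee K_t, t+r)$ holds exactly from some threshold value of $t$ onward, and this threshold is
\[
\max\{R(G,r) - r,\, 0\} + O(n^2).
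\]
If $G$ is $(r+1)$-critical, then $R(G,r) = 0$. Hence the theorem of \cite{BKMS} on robust criticality is a special case of Theorem~\ref{thm:main}, with $300n^2$ in place of $100m^3$. For large $t$ we obtain a complete answer to the question of Becker et al.

\begin{cor}[At most one exceptional number of colors]\label{cor:large}
Let $G$ be an $n$-vertex graph and let $J \defeq G \vee K_t$, where $t \geq n^n + 300n^2$. Then $J$ is $q$-rigid for every $q > \chi(J)$. For $q = \chi(J)$, the following are equivalent:
\begin{enumerate}
\item $J$ is $q$-rigid;
\item $\PDP(J,q) = P(J,q)$;
\item $\chi(G/e) \leq \chi(G)$ for every edge $e$ of $G$.
\end{enumerate}
In particular, Conjecture~\ref{conj:main} is true.
\end{cor}

The bound on $t$ in Corollary~\ref{cor:large} looks wasteful next to Theorem~\ref{thm:approx}, but it is essentially the truth.

\begin{thm}[The worst-case threshold]\label{thm:worst}
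Let $t(n)$ be the least integer such that $\PDP(G \vee K_t, q) = P(G \vee K_t, q)$ for all $n$-vertex graphs $G$, all $t \geq t(n)$, and all $q > \chi(G \vee K_t)$. Then $t(n) = n^{(1+o(1))n}$.
\end{thm}

Conjecture~\ref{conj:main} arose as a special case of the question whether every robustly $k$-critical graph $G$ satisfies $\PDP(G,k) = P(G,k)$ \cite[Problem 1.12]{BKMS}. Earlier, Kaul and Mudrock \cite[p.~485]{KMlist} had asked whether $P_\ell(G,q) = P(G,q)$ for $q \geq \chi(G)$ when $G$ is strongly chromatic-choosable, a property that all strongly critical graphs have. One family of graphs gives a negative answer to both questions. It also shows that $t$ may have to be exponentially large in Conjecture~\ref{conj:main}.

\begin{thm}[Robustly critical graphs with few colorings]\label{thm:few}
For every odd $s \geq 3$, there is a robustly $4$-critical graph $Q_s$ on $n = 2s+5$ vertices such that the following hold.
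\begin{enumerate}
\item\label{item:list} For each $q \geq 4$, there is $\varepsilon > 0$ such that $P_\ell(Q_s,q) \leq (1-\varepsilon)^s P(Q_s,q)$ for all large $s$.
\item\label{item:exp} If $s$ is large and $0 \leq t \leq 1.2^n$, then $\PDP(Q_s \vee K_t, t+4) < P(Q_s \vee K_t, t+4)$.
\end{enumerate}
\end{thm}

Joining with a clique preserves robust criticality \cite[Proposition 1.9]{BKMS}, so part \ref{item:exp} answers \cite[Problem 1.12]{BKMS} in the negative for every $k \geq 4$. For $k \leq 3$ the only critical graphs are cliques and odd cycles, for which the answer is positive \cite{KMdp}. A related construction settles \cite[Problem 1.11]{BKMS}.

\begin{pro}[Strong criticality does not imply robust criticality]\label{prop:separate}
There is a $13$-vertex graph that is strongly $4$-critical but not robustly $4$-critical.
\end{pro}

Let us indicate how Theorems~\ref{thm:approx} and \ref{thm:main} are proved. A vertex of $G$ gains a spare color whenever two colors used on the clique forbid the same color at that vertex. The arguments in \cite{BKZ,BKMS} select colors so as to create such coincidences. For counting purposes we cannot select, so we color the clique uniformly at random and let a random vertex of it offer $r$ further colors to $G$. These colors are exchangeable with the color the vertex actually received, and this lets us bound the probability that they misbehave by the expected number of spare colors divided by $t$. To get the exact result, we show that each lost coloring is paid for either by spare colors or by colorings of the graphs $G/e$. Resampling part of a random coloring is a familiar device in other contexts; see, e.g., \cite{Molloy,Ber}.

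Two quantitative questions remain. The first is suggested by the form of Theorem~\ref{thm:BKZ}.

\begin{prob}
Do Theorems~\ref{thm:approx} and \ref{thm:main} remain true with $n^2$ replaced by $O(|E(G)| + 1)$?
\end{prob}

\begin{prob}
For critical graphs on $n$ vertices, we show that the worst-case threshold in Conjecture~\ref{conj:main} lies between $2^{\Omega(n)}$ and $n^n + 300n^2$. Is it superexponential?
\end{prob}

The paper is organized as follows. Preliminary facts, including the case of large $r$, are collected in \S\ref{sec:basics}. The random experiment is set up in \S\ref{sec:approx}, where we prove Theorem~\ref{thm:approx}. It is analyzed further in \S\ref{sec:main} to give Theorem~\ref{thm:main} and Corollary~\ref{cor:large}. The constructions appear in \S\S\ref{sec:examples} and \ref{sec:separate}.

\section{Some basic facts on counting DP-colorings}\label{sec:basics}

Let $(q)_t \defeq q(q-1) \cdots (q-t+1)$. We will repeatedly use the identity
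\begin{equation}\label{eq:join}
P(G \vee K_t, t+r) \,=\, (t+r)_t \, P(G,r).
\end{equation}
Note also that $(G \vee K_t)/e = (G/e) \vee K_t$ for $e \in E(G)$, and that $J/e \cong J - v$ if $e$ joins a universal vertex of $J$ to a vertex $v$. The first lemma is a restatement of the criterion from \cite{KMdp} mentioned above. We include its short proof.

\begin{lem}\label{lem:swap}
Let $q \geq 2$. If $(q-1) P(J/e,q) < P(J,q)$ for some edge $e$ of $J$, then $\PDP(J,q) < P(J,q)$.
\end{lem}
\begin{proof}
In the canonical cover, modify the matching of $e$ so that it interchanges the labels $1$ and $2$. We gain the colorings of $J - e$ in which both ends of $e$ receive $1$ or both receive $2$. We lose the colorings of $J$ in which the ends of $e$ receive $1$ and $2$ in some order. By symmetry of the colors, the net change is
\[
\frac{2P(J/e,q)}{q} - \frac{2P(J,q)}{q(q-1)} \,<\, 0. \qedhere
\]
\end{proof}

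Any $q$-fold cover can be made full by adding edges, and this does not increase the number of colorings. Thus $\PDP$ is attained on full covers. The corresponding statement for rigidity is as follows.

\begin{lem}\label{lem:full}
Suppose that $J/e$ is $q$-colorable for every edge $e$ of $J$. If $Z(\HH) > P(J,q)$ for every non-canonical full $q$-fold cover $\HH$ of $J$, then $J$ is $q$-rigid.
\end{lem}
\begin{proof}
Let $\HH$ be a $q$-fold cover that is not full, and extend it to a full cover $\HH'$. If $\HH'$ is not canonical, then $Z(\HH) \geq Z(\HH') > P(J,q)$. Otherwise, some edge of $\HH'$ missing from $\HH$ joins the colors with label $i$ at the two ends of an edge $e$. A proper $q$-coloring of $J/e$ that gives the color $i$ to the contracted vertex yields a proper $\HH$-coloring that is not a proper $\HH'$-coloring. Hence $Z(\HH) > Z(\HH') = P(J,q)$.
\end{proof}

Next we need an effective form of the theorem of Mudrock and Thomason \cite{MT}. Its proof uses Whitney's broken circuit expansion \cite{Whitney}, which was applied to list-colorings in \cite{WQY}. For related inclusion--exclusion arguments in DP-coloring, see \cite{MT,DY}.

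\begin{lem}\label{lem:cone}
If $J$ has a universal vertex and $M \geq 1$ edges, then $J$ is $q$-rigid for all $q \geq 5M$.
\end{lem}
\begin{proof}
Let $N \defeq |V(J)|$. Since $q \geq N$, Lemma~\ref{lem:full} allows us to consider only a non-canonical full cover $\HH$. Label the lists by $[q]$ so that the matchings at a universal vertex $z$ preserve labels. For an edge $e$, let $s_e$ be the number of labels $i$ such that the colors labeled $i$ at the two ends of $e$ are not adjacent. Then $s \defeq \sum_e s_e > 0$.

A \emph{transversal} is a choice of one color from each list. It \emph{violates} an edge if the colors chosen at the ends of that edge are adjacent. Order $E(J)$ linearly and write $e_C$ for the largest edge of a cycle $C$. For a forest $F \subseteq E(J)$, let $\ext(F)$ be the set of edges $e_C$ over all cycles $C$ with $C - e_C \subseteq F$. The sets $A \subseteq E(J)$ whose greedily chosen spanning forest is $F$ are those with $F \subseteq A \subseteq F \cup \ext(F)$. Grouping the terms of the inclusion--exclusion formula accordingly gives
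\[
Z(\HH) \,=\, \sum_F (-1)^{|F|} w(F),
\]
where $w(F)$ counts the transversals that violate all edges of $F$ and no edge of $\ext(F)$. If $\ext(F) = \varnothing$, then $w(F) = q^{N - |F|}$ for any full cover. For a canonical cover all other terms vanish. Therefore
\begin{equation}\label{eq:whitney}
Z(\HH) - P(J,q) \,=\, \sum_{F \,:\, \ext(F) \neq \varnothing} (-1)^{|F|} w(F).
\end{equation}

For a cycle $C$, there are $q$ ways to choose colors on $V(C)$ that violate all edges of $C - e_C$. Let $\sigma(C)$ be the number of them that do not violate $e_C$. Then $\sigma(C) \leq \sum_{e \in C} s_e$, and $\sigma(C) = s_{xy}$ when $C$ is the triangle $zxy$. In particular, the sum $S$ of $\sigma(C)$ over all triangles satisfies $S \geq s$. If $C - e_C \subseteq F$, then
\[
w(F) \,\leq\, \sigma(C)\, q^{N - |F| - 1},
\]
with equality when $|F| = 2$. So the forests with two edges contribute $Sq^{N-3}$ to \eqref{eq:whitney}.

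To bound the negative terms, write each such $F$ as $C - e_C$ together with $j$ further edges, which can be chosen in at most $M^j/j!$ ways. If $C$ is a triangle, then $j$ is odd. For $\ell \geq 4$, an edge lies on at most $2M^{\ell-3}$ cycles of length $\ell$, because deleting its ends from such a cycle leaves a path with $\ell - 3$ edges. Since $M/q \leq 1/5$, the negative terms have total absolute value at most
\[
q^{N-3} \Big( S \sinh(1/5) + s \exp(1/5) \sum_{\ell \geq 4} 2 \cdot 5^{3-\ell} \Big) \,\leq\, 0.83\, S q^{N-3}.
\]
Hence \eqref{eq:whitney} is positive.
\end{proof}

The induction in the next proof is the one behind \eqref{eq:mono}.

\begin{cor}\label{cor:many}
If $G$ has $n$ vertices and $r \geq 5n^2$, then $G \vee K_t$ is $(t+r)$-rigid for every $t \geq 1$.
\end{cor}
\begin{proof}
The graph $G \vee K_1$ has at most $n^2$ edges, so the case $t = 1$ follows from Lemma~\ref{lem:cone}. Let $t \geq 2$ and $q \defeq t + r$, and write $J \defeq G \vee K_t$ as $J_0 \vee K_1$. As $q \geq |V(J)|$, it suffices to consider a non-canonical full cover $\HH$ of $J$. Label the lists so that the matchings at the new universal vertex preserve labels. Deleting the colors labeled $i$ leaves a $(q-1)$-fold cover $\HH_i$ of $J_0$, and $Z(\HH) = \sum_i Z(\HH_i)$. Some color with a label $i$ is adjacent to a color with a different label, and then $\HH_i$ is not full. By induction, $Z(\HH) > qP(J_0,q-1) = P(J,q)$.
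\end{proof}

\section{Joins with large cliques have many colorings: Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

The following setup is used in this section and the next. Let $G$ be a graph with vertex set $V$, with $n$ vertices and $m$ edges. Let $J = G \vee K_t$ be obtained by adding a set $U$ of $t \geq 1$ universal vertices, and let $\HH = (L,H)$ be a full $q$-fold cover of $J$, where
\[
q = t + r \qquad \text{and} \qquad r \geq n/2.
\]
The assumption on $r$ will be removed later by moving $n$ vertices of the clique into $G$. If $c \in L(x)$ and $xy \in E(J)$, then $c[y]$ denotes the neighbor of $c$ in $L(y)$. We iterate this notation, as in $c[y][z]$.

Let $\Omega$ be the set of proper $\HH$-colorings of the clique $U$. Greedy coloring shows that $|\Omega| \geq (q)_t$. For $\phi \in \Omega$, let $Z(\phi)$ be the number of extensions of $\phi$ to a proper $\HH$-coloring of $J$. If $\phi$ is chosen uniformly at random, then \eqref{eq:join} gives
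\begin{equation}\label{eq:goal}
Z(\HH) \,\geq\, (q)_t \, \E[Z(\phi)] \qquad \text{and} \qquad P(J,q) \,=\, (q)_t \, P(G,r).
\end{equation}
So our task is to compare $\E[Z(\phi)]$ with $P(G,r)$. For $v \in V$, define
\[
F_v \defeq L(v) \setminus \{\phi(w)[v] \,:\, w \in U\}, \qquad X_v \defeq |F_v| - r, \qquad Y_v \defeq \min\{X_v, n\}.
\]
Thus $F_v$ is the set of colors still available at $v$, and the \textbf{excess} $X_v \geq 0$ is $t$ minus the number of distinct colors $\phi(w)[v]$. Put
\[
\xi_v \defeq \E[Y_v] \qquad \text{and} \qquad \xi \defeq \sum_{v \in V} \xi_v \,\leq\, n^2.
\]

Now choose $u \in U$ uniformly and independently of $\phi$, and let $\psi$ be the restriction of $\phi$ to $U \setminus \{u\}$. Let $S$ be the set of colors in $L(u)$ that have no neighbor among the colors used by $\psi$. Then $|S| \geq r+1$, and $c_0 \defeq \phi(u)$ belongs to $S$. Let $(c_1, \ldots, c_r)$ be a uniformly random sequence of distinct elements of $S \setminus \{c_0\}$. Conditional on $(u,\psi)$, the color $c_0$ is uniform in $S$. This gives the two properties on which everything rests.
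\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Conditional on $(u,\psi)$, the distribution of $(c_0, c_1, \ldots, c_r)$ is invariant under all permutations of the indices $0$, $1$, \ldots, $r$.
\item\label{P2} Conditional on $(u,\phi)$, the color $c_1$ takes any given value with probability at most $1/r$.
\end{enumerate}
In order to apply \ref{P1}, we need sets that depend only on $(u,\psi)$. Let
\[
F_v^* \defeq L(v) \setminus \{\phi(w)[v] \,:\, w \in U \setminus \{u\}\}, \qquad \text{so that} \qquad F_v = F_v^* \setminus \{c_0[v]\}.
\]
For $i \in [r]$ we have $c_i[v] \neq c_0[v]$, so $c_i[v] \in F_v$ if and only if $c_i[v] \in F_v^*$. Call $v$ \textbf{tight} if $|F_v^*| \leq r + 2n$, and \textbf{loose} otherwise. Tight vertices satisfy $X_v \leq 2n$, and loose ones satisfy $X_v \geq 2n$.

We intend to use $c_1[v]$, \ldots, $c_r[v]$ as the $r$ ordinary colors at a tight vertex $v$. The first danger is that one of them is unavailable.

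\begin{lem}\label{lem:damage}
For all $v \in V$ and $i \in [r]$,
\[
\Prob\big[\,|F_v^*| \leq r + 2n + 1 \text{ and } c_i[v] \notin F_v\,\big] \,\leq\, \frac{6\xi_v}{t}.
\]
\end{lem}
\begin{proof}
By \ref{P1}, this is the probability that $|F_v^*| \leq r + 2n + 1$ and $c_0[v] \notin F_v^*$. In that event, $X_v \leq 3n$ and $\phi(u)[v] = \phi(w)[v]$ for some $w \neq u$. Given $\phi$, at most $2X_v$ vertices $u$ have the latter property. Finally, $2X_v \leq 6Y_v$ when $X_v \leq 3n$.
\end{proof}

The second danger is that colors with different indices are adjacent across an edge of $G$. For an ordered pair $(x,y)$ of adjacent vertices of $G$, let
\[
N(x,y) \defeq \big|\{w \in U \,:\, \phi(w)[x][y] \in F_y\}\big|,
\]
let $\mathcal{T}_{xy}$ be the event that $X_x \leq 2n$ and $X_y \leq 2n$, and set
\[
\gamma(x,y) \,\defeq\, \Prob\big[\,\mathcal{T}_{xy} \text{ and } c_0[x][y] \in F_y\,\big] \,=\, \frac{1}{t}\, \E\big[N(x,y)\, \one_{\mathcal{T}_{xy}}\big].
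\]

\begin{lem}\label{lem:edges}
Let $xy \in E(G)$ and let $i$, $j \in [r]$.
\begin{enumerate}
\item\label{item:conflict} If $i \neq j$, then $\Prob[\,x, y \text{ are tight and } c_i[x][y] = c_j[y] \in F_y\,] \leq \gamma(x,y)/r$.
\item\label{item:stray} $\Prob[\,x, y \text{ are tight and } c_i[x][y] \in F_y \setminus \{c_i[y]\}\,] \leq \gamma(x,y)$.
\item\label{item:gamma} $\gamma(x,y) \leq 9r/t$.
\end{enumerate}
\end{lem}
\begin{proof}
In \ref{item:conflict}, replace $F_y$ by $F_y^*$ and use \ref{P1} to replace $(i,j)$ by $(0,1)$. The resulting event implies that $\mathcal{T}_{xy}$ holds, that $c_0[x][y] \in F_y$, and that $c_1$ takes a particular value determined by $(u,\phi)$. Now apply \ref{P2}.

In \ref{item:stray}, enlarge $F_y$ to $F_y^*$, use \ref{P1} to replace $i$ by $0$, and recall that $F_y^* \setminus \{c_0[y]\} = F_y$.

For \ref{item:gamma}, the map $w \mapsto \phi(w)[x][y]$ takes $t - X_x$ distinct values on $U$. Hence on $\mathcal{T}_{xy}$ we have $N(x,y) \leq |F_y| + X_x \leq r + 4n \leq 9r$.
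\end{proof}

We collect the two sources of error in the quantities
\[
\alpha \defeq \frac{1}{r} \sum_{xy \in E(G)} \max\{\gamma(x,y), \gamma(y,x)\} \qquad \text{and} \qquad \eta \defeq \alpha + \frac{6\xi}{t}.
\]
Let $V' \subseteq V$ and let $g \colon V' \to [r]$ be any map. We say that $g$ is \textbf{spoiled} if at least one of the following occurs:
\begin{itemize}
\item $c_{g(v)}[v] \notin F_v$ for some tight $v \in V'$;
\item $c_{g(x)}[x][y] = c_{g(y)}[y] \in F_y$ for some adjacent tight $x$, $y \in V'$ with $g(x) \neq g(y)$.
\end{itemize}
If the first alternative fails, then the second is symmetric in $x$ and $y$, so each edge need only be considered in one direction. By Lemmas~\ref{lem:damage} and \ref{lem:edges}, every fixed $g$ satisfies
\begin{equation}\label{eq:spoiled}
\Prob[g \text{ is spoiled}] \,\leq\, \eta \,\leq\, \frac{9m + 6n^2}{t} \,\leq\, \frac{21n^2}{2t}.
\end{equation}

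It remains to turn such maps into colorings. With \S\ref{sec:main} in mind, we allow some of the excess colors to be used as well. Fix an outcome of the experiment. For each tight vertex $v$, let $\theta_v(i) \defeq c_i[v]$ for $i \in [r]$, and let $\theta_v(r+1)$, \ldots, $\theta_v(r + Y_v)$ be distinct elements of $F_v \setminus \{c_1[v], \ldots, c_r[v]\}$. These exist because $|F_v| \geq r + Y_v$. A \textbf{pattern} is a map $g$ on $V$ with $g(v) \in [r + Y_v]$ for all $v$. It is \textbf{valid} if $\theta_v(g(v)) \in F_v$ for all tight $v$ and these colors are pairwise non-adjacent.

\begin{lem}\label{lem:patterns}
For every outcome of the experiment, $Z(\phi)$ is at least the number of valid patterns.
\end{lem}
\begin{proof}
Fix linear orders on $V$ and on each list. Given a valid pattern $g$, assign the color $\theta_v(g(v))$ to each tight vertex $v$. Then process the loose vertices in order, giving $v$ the $g(v)$-th color of $F_v$ that has no neighbor among the colors already assigned. There are at least $|F_v| - n \geq r + n \geq r + Y_v$ such colors, so this is possible. The result extends $\phi$ to a proper $\HH$-coloring of $J$, and $g$ can be recovered from it.
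\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In the setup above, a proper $r$-coloring of $G$ that is not spoiled is a valid pattern. By \eqref{eq:goal}, \eqref{eq:spoiled}, and Lemma~\ref{lem:patterns},
\begin{equation}\label{eq:approx}
Z(\HH) \,\geq\, \left(1 - \frac{21n^2}{2t}\right) P(J,q).
\end{equation}
Now let $G$, $t$, $q$ be arbitrary. We may assume that $t > 50n^2$ and $q > t$, since otherwise the right-hand side in the theorem is not positive. Write $G \vee K_t = (G \vee K_n) \vee K_{t-n}$. The graph $G \vee K_n$ has $2n$ vertices and $q - (t-n) \geq n$, so \eqref{eq:approx} applies to every full cover with the parameters $2n$ and $t - n$. The error term is $42n^2/(t-n) \leq 50n^2/t$.
\end{proof}

\section{Joins with larger cliques are rigid: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the setup and notation of \S\ref{sec:approx}. For $e = xy \in E(G)$, let
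\[
\beta_e \defeq \Prob\big[\,c_0[x][y] \neq c_0[y]\,\big], \qquad \text{and put} \qquad \beta \defeq \sum_{e \in E(G)} \beta_e.
\]
Thus $\beta_e$ is the probability that $c_0[x]$ and $c_0[y]$ are not adjacent, and by \ref{P1} it is unchanged if $c_0$ is replaced by any $c_i$. When this event occurs for $c_i$, both ends of $e$ may use the index $i$, which creates new colorings. The next lemma says that such a gain is $q-1$ times as likely as a conflict on $e$, up to an error controlled by the excess. It is important that no constant is lost in the factor $q-1$.

\begin{lem}\label{lem:key}
If $t \geq 6r$, then $(q-1)\alpha \leq \beta + 6\xi$.
\end{lem}
\begin{proof}
Fix an ordered pair $(x,y)$ of adjacent vertices of $G$, and abbreviate $N \defeq N(x,y)$, $\gamma \defeq \gamma(x,y)$, and $\mathcal{T} \defeq \mathcal{T}_{xy}$. For $w \in U$, let
\[
a(w) \defeq \phi(w)[x][y] \qquad \text{and} \qquad b(w) \defeq \phi(w)[y].
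\]
Both colors lie in $L(y)$, and $F_y = L(y) \setminus b(U)$. Let $K$ be the number of $w \in U$ with $a(w) \neq b(w)$, so $\E[K] = t\beta_{xy}$. Let $M$ be the number of $w \in U$ such that
\[
b(w) \in a(U \setminus \{w\}) \setminus b(U \setminus \{w\}).
\]

\begin{cl}\label{cl:K}
$K \geq N + M$.
\end{cl}
\begin{proof}
A vertex $w$ counted by $N$ has $a(w) \notin b(U)$, so it is counted by $K$. For each $w$ counted by $M$, pick $w' \neq w$ with $a(w') = b(w)$. Then $b(w') \neq b(w) = a(w')$, so $w'$ is counted by $K$. It is not counted by $N$, because $a(w') \in b(U)$. The values $b(w)$ are distinct for the vertices $w$ counted by $M$, so the vertices $w'$ are distinct as well.
\end{proof}

\begin{cl}\label{cl:M}
$\displaystyle \frac{\E[M]}{t} \,\geq\, \frac{(t-1)\gamma}{r} - \frac{2(\xi_x + \xi_y)}{r} - \frac{6\xi_y}{t}$.
\end{cl}
\begin{proof}
The set $a(U \setminus \{u\}) \cap F_y^*$ depends only on $(u,\psi)$. Hence, by \ref{P1},
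\[
\frac{\E[M]}{t} \,=\, \Prob\big[\,c_0[y] \in a(U \setminus \{u\}) \cap F_y^*\,\big] \,=\, \Prob\big[\,c_1[y] \in a(U \setminus \{u\}) \cap F_y\,\big].
\]
Call the last event $\mathcal{A}$ and condition on $\phi$. If $\mathcal{A}$ fails, then one of the following holds:
\[
c_1[y] \notin F_y, \qquad c_1[y] \in F_y \setminus a(U), \qquad \text{or} \qquad c_1[y] = a(u) \in F_y.
\]
Since $|a(U)| = t - X_x$, we have $|a(U) \cap F_y| \geq N - X_x$. By \ref{P2}, the second alternative therefore has conditional probability at most $(r + X_y + X_x - N)/r$, and the third has conditional probability at most $N/(tr)$. Thus
\[
\Prob[\mathcal{A} \mid \phi] \,\geq\, \frac{(t-1)N}{tr} - \frac{X_x + X_y}{r} - \Prob\big[\,c_1[y] \notin F_y \mid \phi\,\big].
\]
Multiply by $\one_{\mathcal{T}}$ and take expectations. On $\mathcal{T}$ we have $X_x \leq 2Y_x$, $X_y \leq 2Y_y$, and $|F_y^*| \leq r + 2n + 1$, so Lemma~\ref{lem:damage} bounds the contribution of the last term by $6\xi_y/t$.
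\end{proof}

As $\E[N]/t \geq \gamma$ and $6/t \leq 1/r$, Claims~\ref{cl:K} and \ref{cl:M} give
\[
\beta_{xy} \,\geq\, \gamma + \frac{(t-1)\gamma}{r} - \frac{3(\xi_x + \xi_y)}{r} \,=\, \frac{(q-1)\gamma}{r} - \frac{3(\xi_x + \xi_y)}{r}.
\]
Sum this over the edges of $G$, each taken in the direction that maximizes $\gamma$. Every vertex lies on fewer than $n \leq 2r$ edges, so the last terms add up to at most $6\xi$.
\end{proof}

The quantities $\beta$ and $\xi$ detect every deviation from the canonical cover.

\begin{lem}\label{lem:detect}
If $\beta = \xi = 0$, then $\HH$ is canonical.
\end{lem}
\begin{proof}
Any color, and any two non-adjacent colors, from different lists on $U$ can be extended greedily to a member of $\Omega$. Since $\xi = 0$, it follows that colors of two distinct vertices of $U$ are adjacent whenever they have a common neighbor in some list $L(v)$ with $v \in V$.

Fix $u_0 \in U$, label $L(u_0)$ by $[q]$, and give $c[w]$ the label of $c$ for all $c \in L(u_0)$ and $w \neq u_0$. We must show that $c[x]$ and $c[y]$ are adjacent for every edge $xy$ of $J - u_0$. If $x$, $y \in V$, this follows from $\beta = 0$. If $x \in V$ and $y \in U$, then $c$ and $c[x][y]$ have the common neighbor $c[x]$, so they are adjacent; that is, $c[x][y] = c[y]$. If $x$, $y \in U$, then by the previous case $c[x]$ and $c[y]$ have the common neighbor $c[v]$ for any $v \in V$, so they are adjacent too.
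\end{proof}

We can now weigh the gains against the losses.

\begin{lem}\label{lem:rigid}
Let $n \geq 2$ and $t \geq 13n^2 + 35r$, and put $W \defeq 13n^2 + 24r$. Suppose that $G - v$ and $G/e$ are $r$-colorable for all $v \in V$ and $e \in E(G)$, and that $R(G,r) \leq q - W$. If $\HH$ is not canonical, then $Z(\HH) > P(J,q)$.
\end{lem}
\begin{proof}
Write $P \defeq P(G,r)$. We first choose $\mu > 0$ such that, for all $e \in E(G)$ and $v \in V$,
\begin{equation}\label{eq:mu}
P \leq (q - W)\mu, \qquad P(G/e,r) \geq \mu, \qquad \text{and} \qquad P(G - v,r) \geq 12\mu.
\end{equation}
If $P = 0$, take $\mu \defeq 1/12$. Otherwise, take $\mu \defeq P/(q - W)$; the last inequality then holds because $q - W \geq 12r$ and $P \leq rP(G-v,r)$.

We count valid patterns in three disjoint families. The first consists of the proper $r$-colorings of $G$. By \eqref{eq:spoiled}, the expected number of valid ones is at least $P - P\eta$.

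\begin{cl}\label{cl:second}
The expected number of valid patterns with values in $[r]$ that have exactly one monochromatic edge is at least $\mu(\beta - m\eta)$.
\end{cl}
\begin{proof}
For an edge $e = xy$, there are $P(G/e,r) \geq \mu$ maps $g \colon V \to [r]$ whose only monochromatic edge is $e$. Let $g$ be one of them, with $g(x) = g(y) = i$. If $g$ is not spoiled and $c_i[x]$ is not adjacent to $c_i[y]$, then $g$ is valid. This has probability at least $\max\{\beta_e - \eta, 0\}$. Now sum over $g$ and $e$.
\end{proof}

\begin{cl}\label{cl:third}
The expected number of valid patterns that exceed $r$ at exactly one vertex is at least $12\mu(\xi - n^2\eta - 2r\alpha)$.
\end{cl}
\begin{proof}
Fix $v \in V$ and a proper $r$-coloring $g$ of $G - v$. There are $Y_v$ ways to extend $g$ to a pattern with $g(v) > r$. Say that a neighbor $w \in V$ of $v$ \emph{interferes} if $v$ and $w$ are tight and
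\[
c_{g(w)}[w][v] \in F_v \setminus \{c_{g(w)}[v]\}.
\]
By Lemma~\ref{lem:edges}\ref{item:stray}, this has probability at most $\gamma(w,v)$.

Suppose that $g$ is not spoiled. If $v$ is loose, then all $Y_v$ extensions are valid. If $v$ is tight, then the extension with value $j > r$ is valid unless $\theta_v(j) = c_{g(w)}[w][v]$ for a tight neighbor $w$. Such a neighbor interferes, and it rules out only one value of $j$. So in every outcome, the number of valid extensions is at least $Y_v - n\one_{\{g \text{ is spoiled}\}}$ minus the number of interfering neighbors. Its expectation is therefore at least
\[
\max\Big\{\xi_v - n\eta - \sum_{w \in N_G(v)} \gamma(w,v),\ 0\Big\}.
\]
There are at least $12\mu$ choices of $g$. Sum over $v$ and use $\sum_v \sum_{w \in N_G(v)} \gamma(w,v) \leq 2r\alpha$.
\end{proof}

Combining the three families with Lemma~\ref{lem:patterns} and \eqref{eq:mu}, we obtain
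\[
\frac{\E[Z(\phi)] - P}{\mu} \,\geq\, \beta + 12\xi - (q - W + m + 12n^2)\eta - 24r\alpha.
\]
Since $n^2 - m \geq 2$, we have $q - W + m + 12n^2 \leq q - 24r - 2 \leq t$. Substituting $\eta = \alpha + 6\xi/t$ and then applying Lemma~\ref{lem:key} yields
\[
\frac{\E[Z(\phi)] - P}{\mu} \,\geq\, \beta + 6\xi - (q-2)\alpha \,\geq\, \frac{\beta + 6\xi}{q-1}.
\]
The right-hand side is positive by Lemma~\ref{lem:detect}, and \eqref{eq:goal} completes the proof.
\end{proof}

From here on we drop the assumption $r \geq n/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J \defeq G \vee K_t$. If $G$ is $(r+1)$-critical, then each $G - e$ has a proper $r$-coloring, which must give the ends of $e$ the same color. So $R(G,r) = 0$ and \ref{item:below} is vacuous. If $r \geq \chi(G)$ and $q < R(G,r) + 1$, then $(q-1)P(G/e,r) < P(G,r)$ for some edge $e$. Part \ref{item:below} now follows from \eqref{eq:join} and Lemma~\ref{lem:swap}.

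For \ref{item:above}, we may assume that $r < 5n^2$ by Corollary~\ref{cor:many}. The hypotheses imply that all the graphs $G - v$ and $G/e$ are $r$-colorable, and hence that $\chi(G) \leq r+1$. Consequently, for every $j \geq 1$, deleting a vertex or contracting an edge of $G \vee K_j$ leaves an $(r+j)$-colorable graph. Taking $j = t$ and using Lemma~\ref{lem:full}, we see that only full covers of $J$ need to be considered.

We apply Lemma~\ref{lem:rigid} to $G' \defeq G \vee K_n$ with the parameters
\[
n' \defeq 2n, \qquad r' \defeq r + n, \qquad t' \defeq t - n.
\]
This changes neither $J$ nor $q$. The colorability hypothesis is the case $j = n$ of the previous paragraph. Since $n'/2 \leq r' \leq 6n^2$, we have
\[
13(n')^2 + 35r' \,\leq\, 262n^2 \,\leq\, t' \qquad \text{and} \qquad W' \defeq 13(n')^2 + 24r' \,\leq\, 196n^2.
\]
It remains to check that $R(G',r') \leq q - W'$. If $e \in E(G)$, then by \eqref{eq:join},
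\[
\frac{P(G',r')}{P(G'/e,r')} \,=\, \frac{P(G,r)}{P(G/e,r)} \,\leq\, q - 300n^2 \,\leq\, q - W'.
\]
For any other edge $e$ of $G'$, we have $G'/e \cong G' - v$ for some vertex $v$, so the ratio is at most $r' \leq q - W'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Let $r \defeq q - t \geq \chi(G)$. We claim that if $R(G,r)$ is finite, then $R(G,r) \leq r + n^n$. We may assume that $G$ has an edge. If $r \leq n$, then $R(G,r) \leq P(G,r) \leq n^n$. If $r > n$ and $e = xy$, then
\[
P(G,r) \leq r^2 P(G - x - y, r) \qquad \text{and} \qquad P(G/e,r) \geq (r - n + 2) P(G - x - y, r),
\]
so $R(G,r) \leq r^2/(r-n+2) \leq r + n(n-2)/2$. This proves the claim.

By Theorem~\ref{thm:main}, $J$ is therefore $q$-rigid if every $G/e$ is $r$-colorable, and $\PDP(J,q) < P(J,q)$ otherwise. The first alternative always holds when $r > \chi(G)$, since the contracted vertex can be given a new color. If $G$ is $k$-critical, then every $G/e$ is $(k-1)$-colorable, and Conjecture~\ref{conj:main} follows.
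\end{proof}

\section{Very large cliques can be necessary: Proofs of Theorems~\ref{thm:worst} and \ref{thm:few}}\label{sec:examples}

By Theorem~\ref{thm:main}\ref{item:below}, a lower bound on the threshold follows from finding an edge whose contraction destroys most colorings.

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The upper bound is given by Corollary~\ref{cor:large}. For the lower bound, let $n$ be large and put $k \defeq \lfloor n/\ln n \rfloor$ and $p \defeq n - 2k$. Build $G$ from a clique $\{w_1, \ldots, w_k\}$ as follows. Add vertices $y_1$, \ldots, $y_k$, and join $y_i$ to $w_j$ whenever $i \neq j$. Join $y_1$ to $y_2$, \ldots, $y_k$. Finally, add a set $X$ of $p$ vertices, each adjacent to $y_3$, \ldots, $y_k$. Giving the color $i$ to $w_i$ and $y_i$ and the color $1$ to $X$ shows that $\chi(G) = k$.

Now use $k+1$ colors. The clique can be colored in $(k+1)!$ ways. We may then give $y_1$ the color of $w_1$ and give $y_2$, \ldots, $y_k$ the unused color, which leaves $k$ choices for each vertex of $X$. Hence $P(G,k+1) \geq (k+1)!\,k^p$.

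In $G/y_1y_2$, the contracted vertex is adjacent to all $w_i$ and to $y_3$, \ldots, $y_k$. So each $y_i$ with $i \geq 3$ must receive the color of $w_i$, and $P(G/y_1y_2, k+1) = (k+1)!\,3^p$. It follows that
\[
R(G,k+1) \,\geq\, (k/3)^p \,=\, n^{(1 - o(1))n}.
\]
By Theorem~\ref{thm:main}\ref{item:below}, the two functions differ at $q = \chi(G \vee K_t) + 1$ whenever $t < (k/3)^p - k$.
\end{proof}

For odd $s \geq 3$, we define the graph $Q_s$ as follows. Start with two non-adjacent vertices $x$ and $y$. Add a triangle $p_1p_2p_3$ together with the edges $xp_1$, $xp_2$, and $yp_3$. Add a cycle $w_1 \ldots w_s$ and vertices $z_1$, \ldots, $z_s$, where $z_i$ is adjacent to $w_i$, $x$, and $y$. An odd cycle with pendant vertices is also the building block of Toft's dense critical graphs \cite{Toft}.

\begin{lem}\label{lem:Qrobust}
The graph $Q_s$ is robustly $4$-critical.
\end{lem}
\begin{proof}
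Consider an attempt at a $3$-coloring. If $x$ and $y$ have the same color, then only two colors remain for the triangle. If they have different colors, then all the $z_i$ receive the third color, and only two colors remain for the odd cycle. So $Q_s$ is not $3$-colorable. We will show that every bad $3$-fold cover is canonical. Applied to the canonical cover with one matching emptied, this shows that $Q_s - e$ is $3$-colorable for each edge $e$, so $Q_s$ is $4$-critical.

We use the following fact: \emph{in a bad cover of a cycle whose lists have size at least $2$, all lists have size exactly $2$ and all matchings are perfect.} Indeed, if a color of a vertex $v$ has no neighbor in the list of an adjacent vertex $v'$, we can give that color to $v$ and color greedily around the cycle, ending at $v'$. So all matchings are perfect and the lists have a common size. This size is $2$, since otherwise greedy coloring succeeds.

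Let $(L,H)$ be a bad $3$-fold cover of $Q_s$. Say that a pair $(a,b) \in L(x) \times L(y)$ has \emph{type I} if it does not extend to the triangle, and \emph{type II} if it does not extend to the vertices $z_i$ and $w_i$. Each of the nine pairs has at least one type.

Suppose $(a,b)$ has type I. The color $a$ determines the two colors remaining at $p_1$. By the fact above, these determine the two colors remaining at $p_3$, and hence $b$. So there are at most three pairs of type I.

Suppose $(a,b)$ has type II. Choose an available color at every $z_i$; this leaves a bad cover of the cycle. The colors remaining at $w_{i+1}$ (indices modulo $s$) determine those remaining at $w_i$, and hence the color chosen at $z_i$. So only one color was available at $z_i$; that is, $a$ and $b$ have distinct neighbors in $L(z_i)$. Thus every $a \in L(x)$ and every $b \in L(y)$ lies in at most two pairs of type II.

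It follows that there are exactly three pairs of type I and six of type II, and that no pair has both types. Moreover, the matchings from $x$ and $y$ to each $z_i$ are perfect, and the pairs of type I are precisely those with a common neighbor in $L(z_i)$. Label these three pairs $1$, $2$, $3$. Give the label $j$ to the two colors of the $j$-th pair and to their neighbors in the lists $L(z_i)$ and $L(p_h)$. A pair of type II that avoids the label $j$ forces the color labeled $j$ at $z_i$. This color must have a neighbor in $L(w_i)$, which we label $j$ as well.

Now for each $j$, deleting the colors labeled $j$ leaves bad covers of the triangle and of the cycle, whose matchings are therefore perfect. So across any edge of the triangle or the cycle, a color labeled $i$ has a neighbor whose label differs from each $j \neq i$. That label is $i$, and the cover is canonical.
\end{proof}

The list assignment in the next proof exploits the same effect as the known examples with $P_\ell(K_{2,n},q) < P(K_{2,n},q)$ \cite{Threshold}. Averaging over different lists is costly for vertices that are adjacent to both $x$ and $y$.

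\begin{proof}[Proof of Theorem~\ref{thm:few}]
In view of Lemma~\ref{lem:Qrobust}, it remains to prove \ref{item:list} and \ref{item:exp}. Fix $q \geq 4$; implied constants below depend only on $q$.

Suppose that $b$ consecutive vertices $w_i$ take colors from a $q$-set $\Lambda$, and the corresponding vertices $z_i$ take colors from a $j$-subset $\Lambda' \subseteq \Lambda$, where $q - 2 \leq j \leq q$. Once $w_i$ has color $c$, there are $\omega(c)$ choices for $z_i$, where $\omega(c) = j - 1$ for $c \in \Lambda'$ and $\omega(c) = j$ otherwise. The transfer matrix has zero diagonal, and its $(c,c')$ entry is $\omega(c')$ for $c \neq c'$. It is primitive, so the number of colorings of these $2b$ vertices is $\Theta(\lambda_j^b)$, where $\lambda_j$ is its Perron eigenvalue. In the same way, the whole cycle with the vertices $z_i$ has $\Theta(\lambda_j^s)$ colorings.

The vector with entries $1/(\lambda + \omega(c))$ is an eigenvector with eigenvalue $\lambda > 0$ when $\sum_c \omega(c)/(\lambda + \omega(c)) = 1$. Clearing denominators gives $\lambda^2 - (j(q-3)+1)\lambda - j(j-1)(q-1) = 0$, whence
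\[
2\lambda_j \,=\, j(q-3) + 1 + \sqrt{(q^2 - 2q + 5)j^2 - 2(q+1)j + 1}.
\]
Since $(q+1)^2 > q^2 - 2q + 5$, the square root is a strictly concave function of $j \geq 1$. Therefore $\lambda_{q-2} + \lambda_q < 2\lambda_{q-1}$, and so
\[
\rho \,\defeq\, \lambda_{q-2}\lambda_q / \lambda_{q-1}^2 \,<\, 1.
\]
By counting the colorings in which $x$ and $y$ have the same color, we also get
\begin{equation}\label{eq:lower}
P(Q_s,q) \,=\, \Omega(\lambda_{q-1}^s).
\end{equation}

For \ref{item:list}, let $L(x) \defeq [q]$ and $L(y) \defeq [2q] \setminus [q]$, and give the triangle arbitrary lists of size $q$. Split the cycle into $\binom{2q}{q}$ arcs whose lengths differ by at most $1$, one for each $q$-subset $\Lambda$ of $[2q]$. For every $w_i$ on the arc of $\Lambda$, set $L(w_i) = L(z_i) \defeq \Lambda$. Fix the colors of $x$ and $y$. A fraction $\kappa \defeq \binom{2q-2}{q} / \binom{2q}{q} > 0$ of the sets $\Lambda$ contain neither color, the same fraction contain both, and the rest contain exactly one. Ignoring the edges between different arcs, we find that the number of proper $L$-colorings is
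\[
O\big(\lambda_q^{\kappa s}\, \lambda_{q-2}^{\kappa s}\, \lambda_{q-1}^{(1 - 2\kappa)s}\big) \,=\, O\big(\rho^{\kappa s} \lambda_{q-1}^s\big).
\]
Together with \eqref{eq:lower}, this proves \ref{item:list}.

For \ref{item:exp}, take $q = 4$, so that $\lambda_3 = 2 + \sqrt{22}$ and $\lambda_2 = (3 + \sqrt{33})/2$. Contracting $xz_1$ makes $x$ adjacent to $y$, and hence $P(Q_s/xz_1, 4) = O(\lambda_2^s)$. Since $\lambda_3/\lambda_2 > 1.5 > 1.2^2$, it follows from \eqref{eq:lower} that $R(Q_s,4) > 1.2^n + 3$ for large $s$. Now apply \eqref{eq:join} and Lemma~\ref{lem:swap}.
\end{proof}

\section{Strong criticality is weaker than robust criticality: Proof of Proposition~\ref{prop:separate}}\label{sec:separate}

The example is assembled from small cliques of vertices of degree $3$, in the manner of Gallai's constructions of critical graphs \cite{Gallai}. Let $G$ consist of three pairwise non-adjacent vertices $x_1$, $x_2$, $x_3$ and the following five \emph{gadgets}:
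\begin{itemize}
\item a vertex $v$ adjacent to $x_1$, $x_2$, and $x_3$;
\item a triangle $p_1p_2p_3$ in which $p_i$ is adjacent to $x_i$;
\item for each pair $\{i,j\} \subseteq [3]$, with $h$ the remaining index, an edge $y_{ij}y_{ji}$ such that $y_{ij}$ is adjacent to $x_i$ and $x_h$, and $y_{ji}$ is adjacent to $x_j$ and $x_h$.
\end{itemize}
This graph has $13$ vertices. We say that a gadget \emph{blocks} a triple $(a_1,a_2,a_3)$ of colors for $x_1$, $x_2$, $x_3$ if the triple does not extend to that gadget.

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Let $L$ be an assignment of lists of size $3$. The gadgets behave as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{g:v} The vertex $v$ blocks a triple if and only if $L(v) = \{a_1,a_2,a_3\}$. So it blocks at most $6$ triples.
\item\label{g:t} The triangle blocks a triple if and only if the three sets $L(p_i) \setminus \{a_i\}$ are equal and have size $2$. In that case $a_i \in L(p_i)$, and any one of the $a_i$ determines the triple. So it blocks at most $3$ triples.
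\item\label{g:e} The edge $y_{ij}y_{ji}$ blocks a triple if and only if $L(y_{ij}) \setminus \{a_i,a_h\}$ and $L(y_{ji}) \setminus \{a_j,a_h\}$ are equal and have size $1$. In that case $(a_i,a_h)$ is a pair of distinct elements of $L(y_{ij})$, and it determines the triple. So each of these gadgets blocks at most $6$ triples.
\end{enumerate}

If all lists are equal, then $v$ blocks the triples with three distinct entries, the triangle blocks the constant triples, and $y_{ij}y_{ji}$ blocks those with $a_i = a_j \neq a_h$. Thus every triple is blocked by exactly one gadget, and $G$ is not $3$-colorable. Every edge $e$ has an end in some gadget. Color $x_1$, $x_2$, $x_3$ with a triple blocked by that gadget, and extend the coloring to the other four gadgets. In $G - e$, the vertices of the remaining gadget have degree at most $3$, and each of its components contains a vertex of degree $2$. So the coloring can be completed greedily, and $G$ is $4$-critical.

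Now suppose that $G$ has no proper $L$-coloring. There are $27 = 6 + 3 + 3 \cdot 6$ triples, so all the bounds in \ref{g:v}--\ref{g:e} are attained. Equality in \ref{g:v} forces $L(x_1) = L(x_2) = L(x_3) = L(v)$. Equality in \ref{g:t} forces $L(p_i) = L(x_i)$, and equality in \ref{g:e} forces $L(y_{ij}) = L(x_i)$ and $L(y_{ji}) = L(x_j)$. Hence all lists are equal, and $G$ is strongly $4$-critical.

Finally, we construct a non-canonical bad $3$-fold cover. Label each list by $\mathbb{Z}_3$ and let all matchings preserve labels, with four exceptions. The color $a$ of $x_1$ is matched to $a+1$ at $v$ and at $p_1$, and the color $a$ of $x_2$ is matched to $a-1$ at $v$ and at $p_2$. Three elements of $\mathbb{Z}_3$ sum to $0$ if and only if they are all equal or all distinct. The three edge gadgets therefore block all triples with nonzero sum. If $a_1 + a_2 + a_3 = 0$, then $(a_1 + 1, a_2 - 1, a_3)$ also has sum $0$, so the triple is blocked by $v$ or by the triangle. Thus the cover is bad. It is not canonical, because following the matchings around the cycle $x_1 v x_3 y_{12}$ takes the color $a$ of $x_1$ to $a + 1$.
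\end{proof}

\end{document}
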